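\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cabv}{\operatorname{cabv}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Compactness in measure and vector measures]{Compactness in measure, the
Radon--Nikodym property and vector measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A closed subspace of $L^1$ whose unit ball is compact and locally convex in
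measure is a separable dual space. This paper shows that compactness alone does
not even give the Radon--Nikodym property. We construct a subspace $X$ of $L^1$
which has the Daugavet property and whose unit ball is compact in measure. In
particular, $X$ is an $L$-embedded Schur space without the Radon--Nikodym
property. The construction is applied to the complementation problem of
Drewnowski and Emmanuele. We find a closed subspace $Y$ of $X$ such that the
$Y$-valued Bochner integrable functions are uncomplemented in the $Y$-valued
measures of bounded variation. Thus copies of $c_0$ are not the only obstruction
to complementation. For separable spaces of nontrivial type, complementation is
shown to be equivalent to the Radon--Nikodym property.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\Sigma,\PP)$ be a standard nonatomic probability space and let
$L^1=L^1(\PP)$, with real scalars. Convergence in measure is given by the
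complete metric
\[ d(f,g)=\E\big(\abs{f-g}\wedge 1\big) \]
on $L^0(\PP)$. A closed subspace $X$ of $L^1$ is called \emph{nicely placed} if
its closed unit ball $B_X$ is closed in measure. When $B_X$ is compact in
measure, this topology is a natural substitute for a weak$^*$ topology. If it is
also locally convex on $B_X$, then $X$ is the dual of the space $X^\sharp$ of
linear functionals that are continuous in measure on $B_X$. Being a separable
dual, $X$ then has the Radon--Nikodym property (RNP). This duality was studied by
Godefroy, Kalton and Li, who proved the following.

\begin{theorem}[\cite{GKL:96}]\label{gkl}
Let $X$ be a closed subspace of $L^1$ with the approximation property. If $B_X$
is compact and locally convex in measure, then for every $\ep>0$, $X$ is
$(1+\ep)$-isomorphic to a weak$^*$ closed subspace of $\ell^1$.
\end{theorem}

\noindent They also showed that local convexity is not automatic. This leads to
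a first question: \emph{does compactness of $B_X$ in measure still imply that $X$
is isomorphic to a dual space, or at least that it has the RNP?}

The closest earlier work concerns \emph{relative} compactness. Building on the
method of Roberts \cite{R:77}, Bourgain and Rosenthal \cite{BR:80} constructed a
subspace of $L^1$ which fails the RNP and whose ball is relatively compact in
measure. Kadets and Werner \cite{KW:04} modified it so that it has the
\emph{Daugavet property}, i.e., $\norm{I+T}=1+\norm{T}$ for all rank one operators
$T$. The recent papers \cite{B:26,O:26} on their space also work with relative
compactness. This does not settle the question, since a limit in measure of a
bounded sequence may lie outside the space.

Whether such limits stay in the space is relevant to a problem on vector
measures. Let $(S,\cA,\lambda)$ be another standard nonatomic probability space.
For a Banach space $Z$, denote by $\cabv(\lambda,Z)$ the space of
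$\lambda$-continuous $Z$-valued measures of bounded variation, with the variation
norm. It contains the Bochner space $L^1(\lambda,Z)$ isometrically, and the two
are equal exactly when $Z$ has the RNP. Drewnowski and Emmanuele \cite{DE:93}
proved that $L^1(\lambda,Z)$ is uncomplemented in $\cabv(\lambda,Z)$ if $Z$
contains $c_0$, and they conjectured the same for every $Z$ without the RNP.
Freniche and Rodr\'iguez-Piazza refuted this by producing a projection for every
Banach lattice not containing $c_0$. Projections exist for further classes of
spaces without $c_0$, such as preduals of von Neumann algebras. See
\cite{E:96,Rao:94} for these results. They leave a second question: \emph{is
$L^1(\lambda,Z)$ complemented in $\cabv(\lambda,Z)$ whenever $Z$ does not contain
$c_0$?} We answer both questions in the negative. We know of no earlier answer
to either.

\medskip

A criterion for the ball to be compact in measure, rather than just relatively
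compact, is given in \S 2. In \S 3, it is combined with a version of the
Bourgain--Rosenthal construction to obtain a Daugavet space $X$ with compact ball
and $X^\sharp=\{0\}$ (Theorem~\ref{main}). Vector measures are treated in \S 4.
There we find a subspace $Y$ of $X$ such that $L^1(\lambda,Y)$ is uncomplemented
in $\cabv(\lambda,Y)$ (Theorem~\ref{uncomplemented}). So the second question has
a negative answer even for subspaces of $L^1$ with the Schur property. We also
prove that the conjecture of Drewnowski and Emmanuele does hold for separable
spaces of nontrivial type (Theorem~\ref{type}).

\medskip

Background on vector measures and the RNP can be found in \cite{DU:77}, and on
$L$-embedded spaces in \cite{HWW:93}. The following half of the Dunford--Pettis
Theorem will be needed more than once. A weakly null sequence $(a_n)$ in $L^1$ is
uniformly integrable, so that
\[ \PP(A_n)\to 0\quad\implies\quad \int_{A_n}\abs{a_n}\dd\PP\to 0. \]

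\section{A criterion for compactness in measure}\label{criterion-sec}

The unit ball of a finite-dimensional subspace of $L^1$ is uniformly integrable.
The next proposition says that if approximation in measure by such balls is fast
compared with their moduli of uniform integrability, then it is in fact
approximation in norm.

\begin{proposition}\label{criterion}
Let $E_0\subset E_1\subset\cdots$ be finite-dimensional subspaces of $L^1$, and
let $X$ be the norm closure of their union. Suppose that there are numbers
$1\leq M_n\uparrow\infty$ such that, for every $n\geq 0$,
\begin{enumerate}
\item\label{cr1} $\norm{(\abs{y}-M_n)^+}\leq 2^{-n}$ for all $y\in B_{E_n}$,
\item\label{cr2} for each $x\in B_{E_{n+1}}$ there is $y\in B_{E_n}$ with
$d(x,y)\leq 2^{-n}/M_n$.
\end{enumerate}
Then $B_X$ is compact in measure.
\end{proposition}

\begin{proof}
Let $K$ be the closure of $B_X$ in $L^0$. By Fatou's Lemma, $K\subset B_{L^1}$.
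If $x\in B_{E_m}$ for some $m$, then repeated use of \eqref{cr2} gives
\[ d(x,B_{E_n})\leq\sum_{k\geq n}\frac{2^{-k}}{M_k}\leq\frac{2^{1-n}}{M_n}
\qquad\text{for all }n. \]
Since $\bigcup_m B_{E_m}$ is norm dense in $B_X$, the same estimate holds for all
$x\in K$. Each $B_{E_n}$ is compact, so $K$ is totally bounded. Being complete,
it is compact.

It remains to show that $K\subset X$. Fix $x\in K$ and pick $y_n\in B_{E_n}$ with
$d(x,y_n)\leq 2^{1-n}/M_n$. Considering separately the points where
$\abs{x-y_n}\leq 1$ and those where $\abs{x-y_n}>1$, we see that
\[ \abs{x-y_n}\leq(\abs{x}-M_n)^++(\abs{y_n}-M_n)^+
+2M_n\big(\abs{x-y_n}\wedge 1\big). \]
Since $x$ is integrable and $M_n\to\infty$, it follows from \eqref{cr1} that
\[ \norm{x-y_n}\leq\norm{(\abs{x}-M_n)^+}+2^{-n}+2^{2-n}\to 0. \]
Therefore $x\in X$.
\end{proof}

Recall that a Banach space $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus_1 X_s$
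for some subspace $X_s$. In particular, $X$ is then the range of a contractive
projection on its bidual. The next facts are well known.

\begin{proposition}\label{known}
If $X$ is a closed subspace of $L^1$ and $B_X$ is compact in measure, then $X$ is
$L$-embedded and has the Schur property.
\end{proposition}

\begin{proof}
A closed subspace of $L^1$ is $L$-embedded iff it is nicely placed. This is a
consequence of the Bukhvalov--Lozanovskii Theorem; see
\cite[Section~IV.3]{HWW:93}. A weakly null sequence in $X$ is uniformly
integrable and relatively compact in measure. By Vitali's Theorem it is
relatively norm compact, and hence norm null.
\end{proof}

\section{A Daugavet space with compact unit ball}\label{construction}

In this section, we answer the first question. The use of independent positive
random variables with tail exponent close to $1$ is due to Bourgain and Rosenthal
\cite{BR:80}, and its use for the Daugavet property to Kadets and Werner
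\cite{KW:04}. What we add is a choice of parameters to which
Proposition~\ref{criterion} applies, and an indexing that will be exploited in
\S 4.

For $0<\theta<\frac1{16}$, put $p=1+\theta$ and $\kappa=\theta/p$. Let
$\pi_\theta$ be the law of a random variable $f\geq 0$ with
\[ \PP(f>t)=\kappa\min\{1,t^{-p}\}\qquad\text{for }t>0. \]
Then $\E f=\kappa(1+1/\theta)=1$ and $\PP(f\neq 0)=\kappa\leq\theta$. The two
lemmas below are versions of the estimates in \cite{BR:80,KW:04}. We prove them
for the law $\pi_\theta$.

\begin{lemma}\label{scalar}
Let $f_1,\dots,f_N$ be independent with law $\pi_\theta$, and let
$F=\spn\{1,f_1,\dots,f_N\}$. For each $g\in B_F$ there is a constant $c$ such that
$d(g,c)\leq 12\sqrt\theta$.
\end{lemma}

\begin{proof}
Write $g=a_0+\sum_{i\geq1} a_if_i$, and let $(f_i')$ be an independent copy of
$(f_i)$. The variables $a_i(f_i-f_i')$ are independent and symmetric.
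Conditioning on their moduli, we get
\[ \E\max_{i\geq1}\abs{a_i(f_i-f_i')}\leq
\E\Big|\sum_{i\geq1} a_i(f_i-f_i')\Big|\leq 2. \]
By Jensen's inequality, $\E\max_i\abs{a_i(f_i-1)}\leq 2$. Since
$\E\abs{f_i-1}=2(1-\kappa)\geq 1$, we have $\abs{a_i}\leq 2$ for $i\geq 1$. Thus
$W:=\max_{i\geq1}\abs{a_i}f_i$ satisfies $\E W\leq 4$.

Put $\beta=\kappa\sum_{i\geq1}\abs{a_i}^p$. Then
$\sum_i\PP(\abs{a_i}f_i>t)\leq\beta t^{-p}$ for all $t>0$, with equality for
$t\geq 2$. By independence,
\[ \PP(W>t)\geq 1-\exp(-\beta t^{-p})\geq\tfrac12(\beta\wedge1)t^{-p}
\qquad\text{for }t\geq2. \]
Integrating over $[2,\infty)$ yields $4\geq(\beta\wedge 1)/(4\theta)$. As
$16\theta<1$, this means that $\beta\leq16\theta$.

Let $\xi_i=a_if_i\mathbf 1_{\{\abs{a_i}f_i\leq1\}}$ and $c=a_0+\sum_i\E\xi_i$.
Outside the set $\{W>1\}$, which has probability at most $\beta$, we have
$g-c=\sum_i(\xi_i-\E\xi_i)$. Moreover,
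\[ \sum_i\E\xi_i^2\leq\int_0^1 2\beta t^{1-p}\dd t=\frac{2\beta}{1-\theta}
\leq4\beta. \]
Hence $d(g,c)\leq\beta+2\sqrt\beta\leq3\sqrt\beta\leq12\sqrt\theta$.
\end{proof}

If $E$ and $F$ are spaces of integrable functions on two probability spaces, we
regard $E\otimes F$ as a subspace of $L^1$ of the product, and identify $E$ with
$E\otimes1$.

\begin{lemma}\label{vector}
Let $E$ be a finite-dimensional space of integrable functions on a probability
space, and let $\ep>0$. If $\theta$ is small enough, then for every $N$, with $F$
as in Lemma~\ref{scalar}, and every $x\in B_{E\otimes F}$, there is $y\in B_E$
such that $d(x,y)\leq\ep$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be an Auerbach basis of $E$. Define $\eta>0$ by
$\eta^2=12k\sqrt\theta$, and assume that $\eta<1$. View $x$ as an $E$-valued
random variable $x(\omega)=\sum_jg_j(\omega)e_j$ with $g_j\in F$. Then
$\norm{g_j}\leq\E\norm{x(\omega)}\leq 1$. Choose a constant $c_j$ for each $g_j$
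by Lemma~\ref{scalar}, and put $z=\sum_jc_je_j$. Then
\[ d(x,z)\leq\E\big(\norm{x(\omega)-z}\wedge1\big)\leq\eta^2. \]
In particular, $\norm{x(\omega)}\geq\norm{z}-\eta$ with probability at least
$1-\eta$, so that $\norm z\leq\eta+(1-\eta)^{-1}$. Thus
$y=z/\max\{1,\norm z\}\in B_E$ satisfies
\[ d(x,y)\leq\eta^2+\eta+\frac{\eta}{1-\eta}. \]
The right side does not depend on $N$ or $x$, and it tends to $0$ with $\theta$.
\end{proof}

We now define the space. Let $E_0$ consist of the constants on a one-point
space. Suppose that $n\geq1$ and that a finite-dimensional space $E_{n-1}$ of
integrable functions on $\Omega_1\times\dots\times\Omega_{n-1}$ has been defined.
Make the following choices, in this order.
\begin{enumerate}
\item[(a)] Choose $M_{n-1}\geq n$, larger than the preceding $M_k$'s, such that
$\norm{(\abs y-M_{n-1})^+}\leq 2^{1-n}$ for all $y\in B_{E_{n-1}}$.
\item[(b)] Choose $0<\theta_n<4^{-n-1}$ so that Lemma~\ref{vector} holds for
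$E=E_{n-1}$ and $\ep=2^{1-n}/M_{n-1}$.
\item[(c)] For an integer $K_n$, put
\[ I_n=\{1,\dots,K_n\}\times\{-1,1\}^n. \]
Take independent variables $(f_{n,i})_{i\in I_n}$ with law $\pi_{\theta_n}$ on a
standard nonatomic probability space $\Omega_n$, and let $\bar f_n$ be their
average. By the law of large numbers, we can fix $K_n$ so large that
$\norm{\bar f_n-1}\leq2^{-n}$.
\end{enumerate}
Set $F_n=\spn\big(\{1\}\cup\{f_{n,i}:i\in I_n\}\big)$ and
$E_n=E_{n-1}\otimes F_n$. From now on, $\Omega=\prod_n\Omega_n$ with the product
measure $\PP$, and $X$ is the norm closure of $\bigcup_nE_n$ in $L^1$. We write
$\Pi_n$ for the conditional expectation given the first $n$ coordinates.

\begin{theorem}\label{main}
The space $X$ has the following properties.
\begin{enumerate}
\item\label{m1} $B_X$ is compact in measure.
\item\label{m2} For every $\delta>0$, $B_X$ is the norm closed convex hull of
\[ D_\delta:=\big\{y\in X:\norm y=1,\ \PP(y\neq0)\leq\delta\big\}. \]
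\item\label{m3} $X$ has the Daugavet property.
\item\label{m4} $X$ has a monotone finite-dimensional decomposition.
\end{enumerate}
\end{theorem}

\begin{proof}
By (a) and (b), Proposition~\ref{criterion} applies and gives \eqref{m1}.

Let $x\in E_m$ have norm one, and let $n>m$ be so large that
$\theta_n\leq\delta$. By independence, $xf_{n,i}\in D_\delta$ for each $i\in I_n$.
The average of these functions is $x\bar f_n$, and
$\norm{x\bar f_n-x}\leq 2^{-n}$. Letting $n\to\infty$, we see that $x$ is in the
closed convex hull of $D_\delta$. Such vectors $x$ are dense in the unit sphere of
$X$, and \eqref{m2} follows.

Let $T=\phi\otimes x$, where $x\in X$ and $\phi\in X^*$ has norm one. For
$0<\delta<1$, use \eqref{m2} to find $y\in D_\delta$ with $\phi(y)>1-\delta$. Then
\[ \norm{I+T}\geq\norm{y+\phi(y)x}\geq 1+(1-\delta)\norm x
-2\int_{\{y\neq0\}}\abs x\dd\PP. \]
The last integral tends to $0$ with $\delta$. This proves \eqref{m3}.

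Finally, $\Pi_nE_m=E_n$ for $m\geq n$. So the $\Pi_n$'s restrict to commuting
contractive projections of $X$ onto the spaces $E_n$, which gives \eqref{m4}.
\end{proof}

\begin{corollary}\label{no-rnp}
$X$ is a separable $L$-embedded Schur space with the metric approximation
property. It fails the RNP, and hence does not embed isomorphically into a
separable dual space. Moreover, $X^\sharp=\{0\}$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{known} and
Theorem~\ref{main}. By Theorem~\ref{main}\eqref{m2}, any slice of $B_X$ contains
vectors $y_n\in D_{1/n}$, $n\geq1$. Since $\norm{y_1-y_n}\to2$, the slice has
diameter $2$. Thus $B_X$ is not dentable, and $X$ fails the RNP.

Let $\phi\in X^\sharp$ and $\ep>0$. Then $\phi$ is bounded. As
$d(y,0)\leq\delta$ for $y\in D_\delta$, we have $\abs\phi\leq\ep$ on $D_\delta$
for small $\delta$. By Theorem~\ref{main}\eqref{m2} again, $\norm\phi\leq\ep$.
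\end{proof}

Hence local convexity cannot be dropped from Theorem~\ref{gkl}, even if one asks
only for an isomorphic embedding into some separable dual. We do not claim that
$B_X$ lacks extreme points. We have not been able to decide whether the unit ball
of a subspace of $L^1$ must have an extreme point when it is compact in measure.

\section{Complementation in spaces of vector measures}\label{measures}

We turn to the second question. All standard nonatomic probability spaces are
isomorphic, so $(S,\cA,\lambda)$ may be chosen as convenient. Let $(\cA_m)$ be an
increasing sequence of finite algebras generating $\cA$, with atoms of positive
measure. For $\nu\in\cabv(\lambda,Z)$, put
\[ R_m\nu=\sum_{A}\frac{\nu(A)}{\lambda(A)}\mathbf 1_A\in L^1(\lambda,Z), \]
where the sum is over the atoms of $\cA_m$. Recall the following from
\cite[Chapter~V]{DU:77}. The sequence $(R_m\nu)$ is a martingale, and
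$\norm{R_m\nu}\uparrow\norm\nu$. If $b\in L^1(\lambda,Z)$, then $R_mb\to b$ in
norm. Conversely, a $Z$-valued martingale $(G_m)$ with $\norm{G_m(s)}\leq C$ for
all $m$ and $s$ equals $(R_m\nu)$ for a unique $\nu\in\cabv(\lambda,Z)$, and
$\norm\nu\leq C$. We identify $L^1(\lambda,L^1)$ with $L^1(\lambda\otimes\PP)$.

Nicely placed spaces always admit a projection. This is essentially known
(cf.~\cite{E:96,Rao:94}), and we include the argument for comparison.

\begin{proposition}\label{complemented}
If $Z$ is a nicely placed subspace of $L^1$, then there is a contractive
projection from $\cabv(\lambda,Z)$ onto $L^1(\lambda,Z)$.
\end{proposition}

\begin{proof}
Let $\nu\in\cabv(\lambda,Z)$. Then $(R_m\nu)$ is an $L^1$-bounded scalar
martingale on $S\times\Omega$. Let $P\nu$ be its almost everywhere limit. By
Fatou's Lemma, $\norm{P\nu}\leq\norm\nu$. The functions
$s\mapsto\norm{R_m\nu(s)}$ form an $L^1$-bounded submartingale. Thus for almost
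every $s$, the sequence $(R_m\nu(s))$ is bounded in $Z$ and converges in measure
to $P\nu(s)$. Since $Z$ is nicely placed, $P\nu(s)\in Z$. Clearly, $P$ is linear
and fixes $L^1(\lambda,Z)$.
\end{proof}

This applies to $X$. To rule out a projection for a subspace of $X$, we use the
following necessary condition.

\begin{lemma}\label{obstruction}
Let $Z$ be a closed subspace of $L^1$ such that $L^1(\lambda,Z)$ is complemented
in $\cabv(\lambda,Z)$. Let $(\nu_n)$ be weakly null in $\cabv(\lambda,L^1)$, and
let $b_n\in L^1(\lambda,L^1)$ be such that $\nu_n-b_n\in\cabv(\lambda,Z)$. Then
there are $z_n\in L^1(\lambda,Z)$ such that $(b_n+z_n)$ is uniformly integrable on
$S\times\Omega$.
\end{lemma}

\begin{proof}
Let $P$ be a projection from $\cabv(\lambda,Z)$ onto $L^1(\lambda,Z)$, and put
$C=\norm{I-P}$. For $\sigma\in\cabv(\lambda,Z)$ and $b\in L^1(\lambda,L^1)$,
\[ \norm{(I-P)\sigma}=\norm{(I-P)(\sigma-R_m\sigma)}
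\leq C\big(2\norm{\sigma+b}+\norm{b-R_mb}\big). \]
Letting $m\to\infty$, we obtain $\norm{(I-P)\sigma}\leq2C\norm{\sigma+b}$.
Therefore
\[ Q(\sigma+b)=(I-P)\sigma \]
is a well defined bounded operator on the subspace
$\cabv(\lambda,Z)+L^1(\lambda,L^1)$ of $\cabv(\lambda,L^1)$. This subspace
contains each $\nu_n$. Put $z_n=P(\nu_n-b_n)$. Then $b_n+z_n=\nu_n-Q\nu_n$ is
weakly null in $\cabv(\lambda,L^1)$, and hence in its subspace
$L^1(\lambda\otimes\PP)$. The Dunford--Pettis Theorem completes the proof.
\end{proof}

For $n\geq 1$ and $1\leq j\leq K_n$, define functions on $\Omega_n$ by
\[ h_{n,j}=\sum_{v\in\{-1,1\}^n}v_nf_{n,(j,v)}\quad\text{ and }\quad
\phi_{n,j}=\sgn h_{n,j}, \]
where $v_n$ is the last coordinate of $v$ and $\sgn0=0$. Let
\[ Y=\big\{x\in X:\E(\phi_{n,j}x)=0\text{ for all }n\text{ and }j\big\}. \]

\begin{theorem}\label{uncomplemented}
The space $Y$ is a closed subspace of $L^1$ with the Schur property and a
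monotone finite-dimensional decomposition, and $L^1(\lambda,Y)$ is not
complemented in $\cabv(\lambda,Y)$.
\end{theorem}

\begin{proof}
The Schur property is inherited from $X$. For the remaining assertions, we first
compute some expectations.

Let $w\in\{-1,1\}^n$. The permutation $(j,v)\mapsto(j,vw)$ of $I_n$, where $vw$ is
the coordinatewise product, preserves the joint law of $(f_{n,i})_{i\in I_n}$ and
multiplies $h_{n,j}$ by $w_n$. It follows that $\E\phi_{n,j}=0$ and
$\E(\phi_{n,j}f_{n,(j,v)})=c_nv_n$, where $c_n=2^{-n}\E\abs{h_{n,j}}$ does not
depend on $j$. Integrating $\abs{h_{n,j}}$ over the set where exactly one of its
$2^n$ summands is nonzero gives
\[ c_n\geq(1-\theta_n)^{2^n-1}\geq1-2^n\theta_n\geq\tfrac12. \]
Also,
\begin{equation}\label{support}
\PP(\phi_{n,j}\neq0)\leq2^n\theta_n\leq2^{-n}.
\end{equation}
If $j'\neq j$, then $\E(\phi_{n,j}f_{n,(j',v)})=0$ by independence. Summing over
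$I_n$, we get $\E(\phi_{n,j}\bar f_n)=0$. Note also that $\Pi_m\phi_{n,j}$ is
either $\phi_{n,j}$ or $0$. Hence each $\Pi_m$ maps $Y$ into itself, and $Y$ has a
monotone finite-dimensional decomposition.

Put $g_{n,i}=f_{n,i}+1-\bar f_n\in F_n$. These functions have expectation $1$ and
norm at most $1+2^{-n}$, and their average over $i\in I_n$ is the constant $1$. By
the preceding computations,
\begin{equation}\label{pairing}
\E\big(\phi_{n,j}\,g_{n,(j',v)}\big)=c_nv_n\delta_{jj'}.
\end{equation}

Take $S=\prod_nI_n$, let $\lambda$ be the product of the uniform measures, and let
$\cA_m$ be generated by the first $m$ coordinates. For $s=(s_k)\in S$, set
\[ G_m(s)=\prod_{k=1}^mg_{k,s_k}\in E_m. \]
Then $(G_m)$ is an $X$-valued martingale on $S$, and
$\norm{G_m(s)}\leq\prod_k(1+2^{-k})\leq3$. If $s_k=(j',v)$, put
$\chi_{k,j}(s)=v_k\delta_{jj'}$. By \eqref{pairing} and independence,
\begin{equation}\label{coordinates}
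\E\big(\phi_{k,j}G_m(s)\big)=
\begin{cases}c_k\chi_{k,j}(s)&\text{if }k\leq m,\\ 0&\text{if }k>m.\end{cases}
\end{equation}

The compact group $\Delta=\{-1,1\}^\N$ acts on $S$ as follows: if $s_k=(j,v)$,
then $(ts)_k=(j,(t_1v_1,\dots,t_kv_k))$. This action preserves $\lambda$ and each
$\cA_m$, and
\begin{equation}\label{character}
\chi_{k,j}(ts)=t_k\chi_{k,j}(s).
\end{equation}
Give $\Delta$ its Haar probability measure. For $u\in L^1(\Delta)$, the functions
\[ G_m^u(s)=\int_\Delta u(t)\,G_m(ts)\dd t \]
form an $X$-valued martingale, uniformly bounded by $3\norm u$. Let $Vu$ be the
corresponding measure. Then $V:L^1(\Delta)\to\cabv(\lambda,X)$ is a bounded
operator. The Rademacher functions $r_n(t)=t_n$ are weakly null in $L^1(\Delta)$,
so the measures $\nu_n:=Vr_n$ are weakly null.

Put $b_n=R_n\nu_n$. By \eqref{coordinates}, \eqref{character} and the
orthonormality of $(r_n)$,
\begin{equation}\label{diagonal}
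\E\big(\phi_{k,j}\,R_m\nu_n(s)\big)=\delta_{kn}\,c_k\,\chi_{k,j}(s)
\qquad\text{for all }k,j\text{ and all }m\geq n.
\end{equation}
The right side does not depend on $m$. Hence
$R_m(\nu_n-b_n)=R_m\nu_n-R_n\nu_n$ takes its values in $Y$ for every $m\geq n$,
and consequently $\nu_n-b_n\in\cabv(\lambda,Y)$.

Suppose now that $L^1(\lambda,Y)$ is complemented in $\cabv(\lambda,Y)$. By
Lemma~\ref{obstruction}, there are $z_n\in L^1(\lambda,Y)$ such that $(b_n+z_n)$
is uniformly integrable. Define
\[ \Phi_n(s,\omega)=\sum_{j=1}^{K_n}\chi_{n,j}(s)\,\phi_{n,j}(\omega). \]
For each $s$, exactly one of the numbers $\chi_{n,j}(s)$ is nonzero, and it equals
$\pm1$. Thus $\abs{\Phi_n}\leq1$, and by \eqref{support}, $\Phi_n$ is supported on
a set of measure at most $2^{-n}$. Uniform integrability gives
\[ \int\Phi_n\,(b_n+z_n)\dd(\lambda\otimes\PP)\to0. \]
On the other hand, $\int\Phi_nz_n\dd(\lambda\otimes\PP)=0$ because $z_n$ is
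$Y$-valued, and $\int\Phi_nb_n\dd(\lambda\otimes\PP)=c_n\geq\frac12$ by
\eqref{diagonal}. This is a contradiction.
\end{proof}

\begin{corollary}
For Banach spaces $Z$ not containing $c_0$, the complementation of
$L^1(\lambda,Z)$ in $\cabv(\lambda,Z)$ can fail, and it does not pass to closed
subspaces. Moreover, $Y$ is not isomorphic to a complemented subspace of any
nicely placed subspace of $L^1$.
\end{corollary}

\begin{proof}
A Schur space does not contain $c_0$. So the first two statements follow from
Proposition~\ref{complemented} and Theorem~\ref{uncomplemented}, applied to
$Y\subset X$. For the last, note that the existence of a projection is preserved
by isomorphisms of $Z$ and passes to complemented subspaces of $Z$.
\end{proof}

We end with a class of spaces for which the conjecture of \cite{DE:93} is true.
Recall that if $Z$ has type $q>1$, then there is a constant $K$ such that
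\begin{equation}\label{lln}
\E\Big\|\frac1n\sum_{i=1}^n\xi_i-\E\xi_1\Big\|\leq Kn^{\frac1q-1}
\end{equation}
for all independent, identically distributed, simple random variables $\xi_i$ with
values in $B_Z$. The idea of applying a law of large numbers to a possibly
nonmeasurable function comes from the theory of the Pettis integral; see
\cite{T:87}.

\begin{theorem}\label{type}
Let $Z$ be a separable Banach space of type $q>1$. Then $L^1(\lambda,Z)$ is
complemented in $\cabv(\lambda,Z)$ iff $Z$ has the RNP.
\end{theorem}

\begin{proof}
If $Z$ has the RNP, the two spaces coincide. Conversely, let $P$ be a projection
from $\cabv(\lambda,Z)$ onto $L^1(\lambda,Z)$. Take $S=\Delta$, with $\lambda$ the
Haar measure and $\cA_m$ generated by the first $m$ coordinates. Let $\nu$ be a
$Z$-valued measure with $\norm{\nu(A)}\leq\lambda(A)$ for all $A$. It suffices to
show that $\nu\in L^1(\lambda,Z)$.

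For $t\in\Delta$, put $\nu_t(A)=\nu(tA)$. For a Borel set $C$ of positive measure,
put
\[ \nu_C(A)=\frac1{\lambda(C)}\int_C\nu(tA)\dd\lambda(t). \]
By Fubini's Theorem, $\nu_C$ has the continuous density
$s\mapsto\nu(sC)/\lambda(C)$. In particular, $P\nu_C=\nu_C$.

Fix $\ep>0$. Since $L^1(\lambda,Z)$ is separable, it contains an element $h$ such
that
\[ D=\big\{t\in\Delta:\norm{P\nu_t-h}\leq\ep\big\} \]
has positive outer measure. Let $B\supset D$ be a Borel set whose measure is the
outer measure of $D$. We claim that $\norm{\nu_C-h}\leq\ep$ for every Borel set
$C\subset B$ of positive measure.

Let $t_1,\dots,t_n$ be independent and uniformly distributed on $C$. For fixed $m$
and $s$, apply \eqref{lln} to $\xi_i=R_m\nu_{t_i}(s)$, whose mean is
$R_m\nu_C(s)$. Integrating in $s$ and letting $m\to\infty$, we obtain by monotone
convergence
\[ \E\Big\|\frac1n\sum_{i=1}^n\nu_{t_i}-\nu_C\Big\|\leq Kn^{\frac1q-1}, \]
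where the integrand is a Borel function on $C^n$. It is therefore at most
$2Kn^{1/q-1}$ on a Borel set of positive measure. Every Borel subset of $C$ of
positive measure meets $D$. By Fubini's Theorem and induction, every Borel subset
of $C^n$ of positive measure meets $D^n$. So the last bound holds for some
$t_1,\dots,t_n\in D$. Applying $P$, we get
\[ \norm{\nu_C-h}\leq\ep+2K\norm Pn^{\frac1q-1}. \]
Letting $n\to\infty$ proves the claim.

Pick $t$ in the support of the restriction of $\lambda$ to $B$. Let $C_m$ be the
intersection of $B$ with the atom of $\cA_m$ containing $t$. Then
$\lambda(C_m)>0$ and $R_m\nu_{C_m}=R_m\nu_t$. By the claim,
$\norm{R_m(\nu_t-h)}\leq\ep$ for all $m$, so $\norm{\nu_t-h}\leq\ep$. Translating
by $t$, we find that $\nu$ is within $\ep$ of $L^1(\lambda,Z)$. Since $\ep$ is
arbitrary, $\nu\in L^1(\lambda,Z)$.
\end{proof}

Spaces of nontrivial type without the RNP exist (see \cite[Chapter~12]{P:16}), so
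Theorem~\ref{type} supplies further negative answers to the second question. In
view of Corollary~\ref{no-rnp} and Proposition~\ref{complemented}, the type
assumption cannot be replaced by the absence of copies of $L^1$, or even by the
Schur property. We do not have a description of all Banach spaces for which a
projection exists.

\end{document}
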